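\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BX}{\mathbb X}
\newcommand{\BS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}
\newcommand{\Db}{\sD^{\mathrm b}}
\newcommand{\Df}{\sD^{\mathrm f}}
\newcommand{\Dsg}{\sD_{\mathrm{sg}}}
\newcommand{\sCM}{\underline{\mathsf{CM}}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rad}{rad}
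\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\stab}{\mathsf{stab}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{ThmQ}{Theorem Q}
\newtheorem*{ThmW}{Theorem W}
\newtheorem*{ThmG}{Theorem G}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Cluster categories and Gorenstein algebras]
{Realising higher cluster categories over finite dimensional Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $u\geq1$ and every connected hereditary category with a tilting object, we find the least selfinjective dimension of a finite dimensional Gorenstein algebra whose stable category of Cohen--Macaulay modules is the $u$-cluster category. It is $0$ in the Dynkin cases of Holm and J\o rgensen and in an explicit list of tubular cases. No such algebra exists for $u=1$ and a weighted projective line with at least four weights. In all other cases it is $1$. We also realise the $u$-cluster category of every algebra of global dimension at most $u$, and characterise the algebras for which some higher cluster category is a stable module category.
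\end{abstract}

\maketitle

\section{Introduction}

We compare two sources of triangulated categories in representation theory: {\em finite dimensional Gorenstein algebras} and {\em $u$-cluster categories}.

A finite dimensional algebra $A$ is {\em $g$-Gorenstein} if it has injective dimension at most $g$ over itself on both sides. The modules $M$ with $\Ext^{>0}_A(M,A)=0$ are called Cohen--Macaulay, and their stable category $\sCM A$ is triangulated. For $g=0$ the algebra is selfinjective and $\sCM A$ is the stable module category $\stab A$. For $g=1$ the Cohen--Macaulay modules are the submodules of projective modules.

The {\em $u$-cluster category} of a hereditary category is the orbit category of its bounded derived category under $\tau^{-1}\Sigma^u$; see \cite{Keller}. By work of Amiot \cite{Amiot} and Guo \cite{Guo}, one also has a $u$-cluster category $\sC_u(\Lambda)$ for an algebra $\Lambda$ of finite global dimension.

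Holm and J\o rgensen \cite{HJ} proved that the $u$-cluster category of a Dynkin quiver is a stable module category when $u$ satisfies a congruence depending on the type. Grimeland and Jacobsen \cite{GJ} treated all orbit categories of Dynkin type. The congruences cannot be avoided with selfinjective algebras, and they are restrictive: in type $E_8$ they admit one value of $u$ in $29$.

Here we drop both the congruences and the Dynkin hypothesis, and determine how far from selfinjective the algebra then has to be. For a triangulated category $\sC$, put
\[
 \delta(\sC)=\inf\{\,g \mid \sC\simeq\sCM A \text{ for a finite dimensional $g$-Gorenstein algebra } A\,\},
\]
with $\inf\emptyset=\infty$. Thus $\delta(\sC)=0$ says that $\sC$ is the stable module category of a selfinjective algebra.

By Happel's theorem \cite{Happel3}, a connected Ext-finite hereditary abelian category with a tilting object is derived equivalent to the representations of a quiver or to the coherent sheaves on a weighted projective line. Our first two results compute $\delta$ for all of these and all $u$.

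\begin{ThmQ}[Quivers]
Let $Q$ be a finite connected quiver without oriented cycles and let $u\geq1$. Then $\delta(\sC_u(Q))\leq1$. The value is $0$ precisely in the following cases.
\begin{enumerate}
\item Type $A_n$, where $u$ is even or $n\mid u+2$.
\item Type $D_n$, where $2n-3\mid u+2$.
\item Type $D_{3m}$, where $m\geq2$, $2m-1\mid u+2$ and $mu$ is even.
\item Type $E_6$, $E_7$, $E_8$, where $u+2$ is divisible by $11$, $17$, $29$ respectively.
\end{enumerate}
\end{ThmQ}

Apart from the trivial type $A_1$, this list is that of \cite{HJ}. The new point is that dimension one suffices everywhere else.

A domestic weighted projective line is derived equivalent to a Euclidean quiver, so it is covered by Theorem Q. For the others, three values occur.

\begin{ThmW}[Weighted projective lines]
Let $\BX$ be a non-domestic weighted projective line with $t$ weights, each at least $2$, and let $u\geq1$.
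\begin{enumerate}
\item $\delta(\sC_u(\BX))=0$ if and only if
\begin{itemize}
\item $4\mid u+2$ and $\BX$ has type $(2,2,2,2)$, $(2,4,4)$ or $(2,3,6)$, or
\item $3\mid u+2$ and $\BX$ has type $(3,3,3)$ or $(2,3,6)$.
\end{itemize}
\item $\delta(\sC_u(\BX))=\infty$ if and only if $u=1$ and $t\geq4$.
\item In all remaining cases, $\delta(\sC_u(\BX))=1$.
\end{enumerate}
\end{ThmW}

The third result leaves the hereditary setting. Write $\BS$ for the Serre functor of $\Db(\Lambda)$. One calls $\Lambda$ {\em twisted fractionally Calabi--Yau} if $\BS^\ell\Lambda\cong\Sigma^a\Lambda$ in $\Db(\Lambda)$ for some integers $\ell\geq1$ and $a$.

\begin{ThmG}[Algebras of finite global dimension]
Let $\Lambda$ be a basic connected algebra of finite global dimension $d$, and let $u$ range over the positive integers.
\begin{enumerate}
\item If $u\geq d$, then $\delta(\sC_u(\Lambda))<\infty$.
\item If $u=d-1$ and $\HH^d(\Lambda)\neq0$, then $\delta(\sC_u(\Lambda))=\infty$.
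\item There is a $u\geq d-1$ with $\delta(\sC_u(\Lambda))=0$ if and only if $\Lambda$ is twisted fractionally Calabi--Yau. If $\BS^\ell\Lambda\cong\Sigma^a\Lambda$, then every $u$ with $a+\ell\mid u+2$ has $\delta(\sC_u(\Lambda))=0$.
\end{enumerate}
\end{ThmG}

The canonical algebras have global dimension two, so Theorem W(ii) shows that the range in Theorem G(i) cannot be extended, even among Hom-finite cluster categories.

Several special cases have been known. For $u=1$, realisations over $1$-Gorenstein factors of preprojective algebras are due to \cite{BIRS} and \cite{GLS2} for quivers, and to \cite{BG} and \cite{FG} for three weights. The link between tubular types and the preprojective algebras of types $D_4$ and $A_5$ appears in \cite{GLS1}. The algebras giving the ``if'' part of Theorem G(iii) are in essence the orbit algebras of repetitive categories used by Darp\"o and Iyama \cite{DI}. Chan, Darp\"o, Iyama and Marczinzik \cite{CDIM} characterised the twisted fractional Calabi--Yau property in terms of such orbit algebras; the ``only if'' part allows arbitrary selfinjective algebras.

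The proofs in \cite{HJ} start from a list of algebras and recognise their stable categories by the Keller--Reiten theorem. We go in the opposite direction. Theorem \ref{thm:construction} builds a Gorenstein algebra from a sequence of objects in $\Db(\Lambda)$ which is periodic under $\tau^{-1}\Sigma^u$. Its hypotheses involve only objects and triangles, so no Calabi--Yau dimension has to be computed. It extends Happel's description of $\Db(\Lambda)$ by the repetitive algebra \cite{Happel1}, and the use of Gorenstein trivial extensions in \cite{RZ} and \cite{MY}. Theorem G(i) needs a second tool, which replaces a dg algebra by an ordinary algebra with the same singularity category.

Section \ref{sec:cluster} contains background. Section \ref{sec:tilting} gives the lower bounds on $\delta$, and Section \ref{sec:periodic} the construction. Theorems Q, W and G are then obtained in Sections \ref{sec:Q}, \ref{sec:W} and \ref{sec:G}.

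We work over an algebraically closed field $k$ of any characteristic and write $D=\Hom_k(-,k)$. Functors are $k$-linear. Algebras and their right modules are finite dimensional, unless they are dg.

\section{$u$-cluster categories}
\label{sec:cluster}

We fix notation and state the known results to be used.

\subsection{The triangulated hull}
\label{subsec:hull}
Let $\Lambda$ have finite global dimension. Put $\sD=\Db(\Lambda)$, $\tau=\Sigma^{-1}\BS$ and
\[
 F=\tau^{-1}\Sigma^u=-\otimes^{\mathrm L}_\Lambda\Sigma^{u+1}\Theta,
 \qquad \Theta=\RHom_\Lambda(D\Lambda,\Lambda).
\]
Let $\cB$ be the dg orbit category of $\sD$ under $F$ from \cite[sec.\ 5]{Keller}. We define $\sC_u(\Lambda)=\per\cB$; it depends only on the derived equivalence class of $\Lambda$. There is a triangle functor $\pi:\sD\to\sC_u(\Lambda)$ whose image generates $\sC_u(\Lambda)$, and
\[
 \Hom(\pi X,\pi Y)=\bigoplus_{n\in\BZ}\Hom_{\sD}(X,F^{-n}Y).
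\]
Here and below, ``generate'' refers to thick subcategories.

The dg category $\cB$ has a $\BZ$-grading which induces this decomposition. Sending $Y$ to the module which it represents identifies $\sD$ with the category of perfect graded dg $\cB$-modules. Then $F^{-1}Y$ is isomorphic to the grading shift $Y\langle1\rangle$, and $\pi$ forgets the grading.

Recall that $T$ is {\em $u$-cluster tilting} if $\add T$ consists precisely of the $X$ with $\Hom(T,\Sigma^iX)=0$ for $1\leq i\leq u$, and dually. Suppose that $\gldim\Lambda\leq u+1$. By \cite[sec.\ 4]{Amiot} and \cite[sec.\ 4]{Guo}, the endomorphism algebra of $\pi\Lambda$ is the tensor algebra
\begin{equation}
\label{equ:tensor}
 \End(\pi\Lambda)=T_\Lambda N,\qquad N=\Ext^{u+1}_\Lambda(D\Lambda,\Lambda).
\end{equation}
If it is finite dimensional, then by the same references $\sC_u(\Lambda)$ is Hom-finite with Serre functor $\Sigma^{u+1}$, and $\pi\Lambda$ is $u$-cluster tilting.

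\subsection{Hereditary categories}
\label{subsec:X}
For a quiver we put $\sC_u(Q)=\sC_u(kQ)$.

Let $\BX$ be a weighted projective line with weights $p_1\geq\dots\geq p_t\geq2$; see \cite{GL} for what follows. Its Picard group has generators $x_1,\dots,x_t,c$ and relations $p_ix_i=c$. Each element has a unique normal form $x=nc+\sum n_ix_i$ with $0\leq n_i<p_i$, and one writes $x\geq0$ if $n\geq0$. We have $\Hom(\cO(x),\cO(y))\neq0$ if and only if $y-x\geq0$. The category $\coh\BX$ is hereditary, and $\tau$ is the twist by $\omega=(t-2)c-\sum x_i$.

For each line bundle $L$, the sheaf
\[
 T_L=\bigoplus_{0\leq x\leq c}L(-x)
\]
is tilting. Its endomorphism algebra is the canonical algebra $\Lambda$, of global dimension at most two, and we put $\sC_u(\BX)=\sC_u(\Lambda)$. For both $Q$ and $\BX$, the hull coincides with the orbit category $\sD/F$ by \cite{Keller}.

The element $\omega$ has finite order $p$ exactly in the {\em tubular} types $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, where $p=2,3,4,6$ respectively. If $\BX$ is not domestic, then either $t\geq4$, or $t=3$ and $p_1\geq3$.

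\subsection{Gorenstein algebras}
For a Gorenstein algebra $A$, Buchweitz's theorem \cite{Buchweitz} identifies $\sCM A$ with $\Dsg(A)=\Db(A)/\per A$, and likewise for graded modules. In particular, $\Dsg(A)$ is Hom-finite and Krull--Schmidt.

For $g\leq1$, it is enough to check the $g$-Gorenstein condition on one side. This is clear for $g=0$. If $A_A$ has injective dimension at most one, then the left module $DA$ has projective dimension at most one, no self-extensions, and one indecomposable summand for each simple module. It is therefore a tilting module, so ${}_AA$ has a coresolution of length at most one by injectives.

\section{Cluster tilting objects}
\label{sec:tilting}

The object $\pi\Lambda$ yields two obstructions, one to $\delta=0$ and one to $\delta<\infty$. The first is in the spirit of the complexity bound of Erdmann and Holm \cite{EH}.

\begin{Proposition}
\label{pro:zero}
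Let $\Lambda$ be basic and connected with $\gldim\Lambda\leq u+1$. Suppose that $\sC_u(\Lambda)\simeq\stab A$, where $A$ is basic and selfinjective without simple blocks. Then $\Sigma^{u+2}$ permutes the simple $A$-modules, and $\Lambda$ is twisted fractionally Calabi--Yau.
\end{Proposition}

\begin{proof}
The category is Hom-finite, so Subsection \ref{subsec:hull} applies. The Serre functor of $\stab A$ is $\nu\Sigma^{-1}$, where $\nu$ is the Nakayama functor. Hence $\Sigma^{u+2}\cong\nu$, which gives the first claim.

The module $T$ corresponding to $\pi\Lambda$ has $\Ext^1_A(T,T)=0$. So do all the $\nu^iT$, and they have the same dimension. A module without self-extensions has an open orbit in its module variety, so there are only finitely many in each dimension. Hence $\Sigma^sT\cong T$ for some $s>0$. Replacing $s$ by a multiple, we have $\pi P\cong\pi\Sigma^sP$ for each indecomposable projective $\Lambda$-module $P$.

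Expanding such an isomorphism and its inverse into homogeneous components expresses $1_P$ as a finite sum of composites $P\to F^{-j}\Sigma^sP\to P$. One of them is invertible since $\End(P)$ is local. So $\Sigma^sP\cong F^{j(P)}P$ for some integer $j(P)\neq0$. If $\Hom(P,P')\neq0$, then applying $\Sigma^{rs}$ gives
\[
 \Hom_{\sD}(P,F^{r(j(P')-j(P))}P')\neq0 \quad\text{for all } r,
\]
and Hom-finiteness forces $j(P)=j(P')$. As $\Lambda$ is connected, $F^j\Lambda\cong\Sigma^s\Lambda$ for a single $j\neq0$. Thus $\BS^{|j|}\Lambda$ is a shift of $\Lambda$.
\end{proof}

Kalck, Klapproth and Pavic \cite{KKP} obstruct equivalences with $\sCM A$ by loops and $2$-cycles in the quiver of a cluster tilting object. We use the same strategy with traces in place of the quiver.

\begin{Proposition}
\label{pro:infinite}
If $\gldim\Lambda\leq u+1$ and $\delta(\sC_u(\Lambda))<\infty$, then $\HH^{u+1}(\Lambda)=0$.
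\end{Proposition}

\begin{proof}
Let $\sC_u(\Lambda)\simeq\sCM A$ with $A$ being $g$-Gorenstein, and let $T$ be a Cohen--Macaulay module corresponding to $\pi\Lambda$. Put $M=A\oplus T$ and $E=\End_A(M)$.

We first show that $\gldim E<\infty$. Each $E$-module has a second syzygy of the form $\Hom_A(M,Y_0)$. Right $\add M$-approximations give exact sequences $0\to Y_{i+1}\to M_i\to Y_i\to0$ which stay exact under $\Hom_A(M,-)$. Dimension shifting shows that $Y_i$ is Cohen--Macaulay for $i\geq g$. Since $\Ext^r_A(M,M)=0$ for $1\leq r\leq u$, we also have
\[
 \Ext^1_A(M,Y_{i+1})=0,\qquad
 \Ext^{r+1}_A(M,Y_{i+1})\cong\Ext^r_A(M,Y_i)\quad(1\leq r<u).
\]
So $\Ext^r_A(M,Y_{g+u})=0$ for $1\leq r\leq u$. As $T$ is $u$-cluster tilting, $Y_{g+u}\in\add M$, and the resolution stops.

By Lenzing's theorem \cite{Lenzing}, each nilpotent element of an algebra of finite global dimension is a sum of commutators. Thus $\rad E\subseteq[E,E]$, and the same inclusion holds in the factor algebra $J=T_\Lambda N$ of \eqref{equ:tensor}. The degree one part $N$ of $J$ lies in $\rad J$, and the degree one part of $[J,J]$ is $[\Lambda,N]$. Hence $N/[\Lambda,N]=0$.

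Finally, $N\cong\Ext^{u+1}_{\Lambda^e}(\Lambda,\Lambda^e)$, and the bimodule $\Lambda$ has projective dimension $\gldim\Lambda\leq u+1$ by \cite{Happel2}. So $\Ext^{u+1}_{\Lambda^e}(\Lambda,-)$ is right exact, and $\HH^{u+1}(\Lambda)\cong N\otimes_{\Lambda^e}\Lambda=N/[\Lambda,N]=0$.
\end{proof}

\section{Periodic sequences}
\label{sec:periodic}

In this section we construct the algebras. Call a sequence $(R_j)_{j\in\BZ}$ of objects in $\sD=\Db(\Lambda)$ {\em periodic} if
\begin{itemize}
\item there is an $m\geq1$ with $R_{j+m}\cong F^{-1}R_j$ for all $j$,
\item $\Hom(R_j,\Sigma^nR_j)=0$ for $n\neq0$, and $\End(R_j)$ has finite global dimension,
\item the $R_j$ together generate $\sD$.
\end{itemize}
Then $\sW_j=\thick R_j$ is equivalent to $\Db(\End R_j)$, and
\[
 \sH_j=\{\,X\in\sW_j\mid\Hom(R_j,\Sigma^nX)=0\text{ for }n\neq0\,\}
\]
corresponds to $\md\End(R_j)$. The subcategory $\sW_j$ is admissible \cite{BK}, so each $X\in\sD$ sits in a triangle
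\[
 \kappa_jX\to X\to\lambda_jX\to\Sigma\kappa_jX,
 \qquad \lambda_jX\in\sW_j,\quad\Hom(\kappa_jX,\sW_j)=0,
\]
which is unique up to isomorphism. Define
\[
 K_{i,i}=R_i,\qquad K_{i,j}=\kappa_jK_{i,j-1}\quad(j>i).
\]

\begin{Theorem}
\label{thm:construction}
Let $g\in\{0,1\}$, and suppose that a periodic sequence satisfies the following for each $i$.
\begin{itemize}
\item[(a)] $K_{i,j}=0$ for $j\gg i$.
\item[(b)] $\lambda_jK_{i,j-1}\in\Sigma\sH_j$ for $j>i$.
\item[(c)] $\Hom(\sH_j,\Sigma^nK_{i,j-1})=0$ for $j>i$ and $n\geq g$.
\end{itemize}
Then $\delta(\sC_u(\Lambda))\leq g$.
\end{Theorem}

\begin{proof}
We glue the categories $\sW_j$ in one direction only, as in \cite{Orlov}. The projective modules of the algebra will be obtained by mutation, like the dual of an exceptional sequence. There are five steps.

{\em A directed category. }
View $\sD$ as the category of perfect graded dg $\cB$-modules. Choose cofibrant representatives with $R_{j+m}=R_j\langle1\rangle$. Let $\cR$ be the dg category with object set $\BZ$ in which $\cR(i,j)$ is the Hom complex from $R_i$ to $R_j$ for $i\leq j$, and is zero for $i>j$.

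The shift $j\mapsto j+m$ acts freely on $\cR$. The quotient is a graded dg algebra $\Gamma$ whose graded dg modules are the dg $\cR$-modules, and $R=R_0\oplus\dots\oplus R_{m-1}$ is a graded dg $\Gamma$-$\cB$-bimodule. Put $\sT=\per\cR$. We get a triangle functor
\[
 \Phi=-\otimes_\Gamma^{\mathrm L}R:\sT\to\sD
\]
which sends the module $G_j$ represented by $j$ to $R_j$. Let $\sT_j=\thick G_j$, and let $\sT_{\leq j}$, $\sT_{>j}$, etc.\ be generated by the $G_i$ in the indicated range. Checking on generators shows that
\begin{gather}
 \Hom(\sT_{>j},\sT_{\leq j})=0, \label{equ:back}\\
 \Phi:\Hom(X,Y)\xrightarrow{\ \sim\ }\Hom(\Phi X,\Phi Y)
 \quad\text{for }X\in\sT_{\leq j},\ Y\in\sT_{\geq j}. \label{equ:forward}
\end{gather}
So the $\sT_j$ form a semiorthogonal decomposition of $\sT$, and $\Phi$ restricts to equivalences $\sT_j\simeq\sW_j$.

{\em The algebra $A$. }
We lift $K_{i,j}$ to an object $P_{i,j}$ of $\thick(G_i,\dots,G_j)$. Put $P_{i,i}=Y_{i,i}=G_i$. For $j>i$, condition (b) and \eqref{equ:forward} let us lift $K_{i,j-1}\to\lambda_jK_{i,j-1}$ to a morphism $P_{i,j-1}\to\Sigma Y_{i,j}$ with $Y_{i,j}\in\sT_j$ and $\Phi Y_{i,j}\in\sH_j$. Complete it to a triangle
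\begin{equation}
\label{equ:layers}
 Y_{i,j}\to P_{i,j}\to P_{i,j-1}\to\Sigma Y_{i,j}.
\end{equation}
Then $\Phi P_{i,j}\cong K_{i,j}$. By (a), the $P_{i,j}$ stabilise at an object $P_i$ with $\Phi P_i=0$. We arrange that $P_{i+m}=P_i\langle1\rangle$. We claim that, for $Y\in\sT_l$,
\begin{equation}
\label{equ:dual}
 \Hom(P_i,Y)\cong
 \begin{cases}\Hom(G_i,Y)&\text{if }l=i,\\ 0&\text{if }l\neq i,\end{cases}
\end{equation}
where the first isomorphism is induced by $P_i\to G_i$. For $l<i$ this is \eqref{equ:back}. For $l\geq i$, formulas \eqref{equ:back}, \eqref{equ:layers} and \eqref{equ:forward} give
\[
 \Hom(P_i,Y)\cong\Hom(P_{i,l},Y)\cong\Hom(K_{i,l},\Phi Y),
\]
and the last group is zero for $l>i$ by the definition of $\kappa_l$.

It follows that $\Hom(P_j,\Sigma^nP_i)$ is zero for $j<i$, and equals $\Hom(R_j,\Sigma^n\Phi Y_{i,j})$ for $j\geq i$. This vanishes if $n\neq0$ or $j\gg i$. So the graded dg endomorphism algebra of $P=P_0\oplus\dots\oplus P_{m-1}$ is quasi-isomorphic to a finite dimensional graded algebra $A$. We regard graded $A$-modules as contravariant functors on the category formed by the $P_j$, so each has a support in $\BZ$. The projective module $\Hom(-,P_i)$ is supported in $[i,\infty)$.

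Put $\sP=\thick\{P_j\mid j\in\BZ\}$. We shall use the following approximation property.
\begin{itemize}
\item[$(*)$] For $X\in\sT$ and $s\in\BZ$, there is a morphism $X\to X'$ with $X'\in\sT_{>s}$ and cone in $\sP$.
\end{itemize}
To see it, let $X\in\sT_{\geq j}$, and let $X\to X_j$ be its projection to $\sT_j$. By \eqref{equ:dual}, projection to $\sT_j$ is an equivalence $\thick P_j\simeq\sT_j$. Choose $Z\in\thick P_j$ with projection $Z\to X_j$. This morphism lifts to $X$ because $\Hom(Z,\sT_{>j})=0$, and the cone of the lift lies in $\sT_{>j}$. Iterating gives $(*)$.

{\em The derived category of $A$. }
Consider $\Psi=\RHom_\Gamma(P,-):\sT\to\Db(\md^{\BZ}A)$. It sends the $P_j$ to the projective generators, so it is bijective on $\Hom(Z,Y)$ for $Z\in\sP$ and $Y\in\sT$.

Given $X,Y\in\sT$, choose $s$ with $Y\in\sT_{\leq s}$ and take $X\to X'$ as in $(*)$. By \eqref{equ:back} we have $\Hom(X',\Sigma^nY)=0$ for all $n$. By \eqref{equ:dual}, the cohomology of $\Psi X'$ is supported in $(s,\infty)$, so $\Psi X'$ has a projective resolution with that support. The cohomology of $\Psi Y$ is supported in $(-\infty,s]$. Hence $\Hom(\Psi X',\Sigma^n\Psi Y)=0$ as well, and $\Psi$ is fully faithful.

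By \eqref{equ:dual}, the modules supported at $j$ are the $\Psi S$ with $S\in\sT_j$ and $\Phi S\in\sH_j$. These include all the simple graded modules. So $\Psi$ is an equivalence, and it takes $\sP$ onto the perfect complexes.

{\em Injective dimension. }
Let $S\in\sT_j$ with $\Phi S\in\sH_j$. If $j\leq i$, then $\Hom(S,\Sigma^nP_i)=0$ for all $n$ by \eqref{equ:forward}, since $\Phi P_i=0$. If $j>i$, there is a triangle $Z\to P_i\to P_{i,j-1}\to\Sigma Z$ with $Z\in\sT_{\geq j}$ and $\Phi Z\cong\Sigma^{-1}K_{i,j-1}$. Then \eqref{equ:back} and \eqref{equ:forward} give
\[
 \Hom(S,\Sigma^nP_i)\cong\Hom(S,\Sigma^nZ)\cong\Hom(\Phi S,\Sigma^{n-1}K_{i,j-1}),
\]
which is zero for $n>g$ by (c). Every simple $A$-module is gradable, so $A_A$ has injective dimension at most $g$. As $g\leq1$, the algebra $A$ is $g$-Gorenstein.

{\em The stable category. }
The functor $\sT/\sP\to\sD$ induced by $\Phi$ is fully faithful. Indeed, let $X\in\sT_{\leq s}$. By $(*)$, any $Y$ is isomorphic in $\sT/\sP$ to an object of $\sT_{>s}$, so \eqref{equ:forward} gives fullness. A morphism in $\sT/\sP$ is a fraction $X\to Y'\leftarrow Y$, and by $(*)$ we may take $Y'\in\sT_{>s}$. If $\Phi$ annihilates the fraction, then $X\to Y'$ is zero by \eqref{equ:forward}.

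Now forget the gradings. In each of $\per\Gamma$, $\Db(A)$, $\Dsg(A)$ and $\per\cB$, the morphism space between two gradable objects is the direct sum over $n$ of the spaces of graded morphisms $X\to Y\langle n\rangle$. For $\Dsg(A)$ this is seen on Cohen--Macaulay modules. Gradable objects generate all four categories, and all four are idempotent complete. Hence the ungraded $\Psi$ is an equivalence $\per\Gamma\simeq\Db(A)$, and the ungraded $\Phi$ induces a fully faithful triangle functor
\[
 \sCM A\simeq\Dsg(A)\simeq\per\Gamma/\thick P\longrightarrow\per\cB=\sC_u(\Lambda).
\]
Its image is thick and contains the generators $\pi R_j$, so it is an equivalence.
\end{proof}

\begin{Remark}
\label{rem:tilting}
If each $R_j$ is a tilting object of $\sD$, then $K_{i,j}=0$ for $j>i$. Conditions (a)--(c) then say that $\Sigma^{-1}R_{j-1}$ is an object of $\sH_j$ of injective dimension at most $g$, for each $j$.
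\end{Remark}

The simplest instance corresponds to the repetitive category; compare \cite{DI} and \cite{Happel1}.

\begin{Proposition}
\label{pro:fCY}
Let $T\in\sD$ be a tilting object with $\BS^\ell T\cong\Sigma^aT$, where $\ell\geq1$. If $a+\ell\mid u+2$, then $\delta(\sC_u(\Lambda))=0$.
\end{Proposition}

\begin{proof}
Computing over $\End(T)$ shows that $a\geq0$, and that $a=0$ if $\ell=1$. So if $u+2=r(a+\ell)$, then $m=r\ell-1$ is positive.

Put $R_j=(\BS\Sigma)^{-j}T$. Then $\Sigma^{-(u+2)}R_j\cong R_{j+r\ell}$ and $F^{-1}=(\BS\Sigma)\Sigma^{-(u+2)}$, so $F^{-1}R_j\cong R_{j+m}$. The object $\Sigma^{-1}R_{j-1}=\BS R_j$ is injective in $\sH_j$, and Remark \ref{rem:tilting} applies with $g=0$.
\end{proof}

\section{Quivers}
\label{sec:Q}

We now establish Theorem Q, beginning with the upper bound.

\begin{Theorem}
\label{thm:Q}
For each finite connected quiver $Q$ without oriented cycles and each $u\geq1$, we have $\delta(\sC_u(Q))\leq1$.
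\end{Theorem}

\begin{proof}
Type $A_1$ is covered by Proposition \ref{pro:fCY} with $\ell=1$ and $a=0$.

{\em Types other than $A_1$ and $A_2$. }
The algebra $H=kQ$ has a non-zero projective-injective module only if $Q$ is a linearly oriented $A_n$. For $n\geq3$ we avoid this by changing the orientation. So we may assume that the object $\tau^{-1}H$ of $\sD$ is a module.

Put $R_j=\Sigma^{-j}H$ for $0\leq j<u$, and extend by $R_{j+u}=F^{-1}R_j$. Then $\Sigma^{-1}R_{j-1}$ is $\tau^{-1}R_j$ if $u\mid j$, and is $R_j$ otherwise. In both cases it lies in $\sH_j\simeq\md H$, which is hereditary. Remark \ref{rem:tilting} applies with $g=1$.

{\em Type $A_2$. }
The indecomposable objects of $\sD$ can be labelled $X_n$, $n\in\BZ$, so that the Auslander--Reiten triangles are
\[
 X_n\to X_{n+1}\to X_{n+2}\to X_{n+3}=\Sigma X_n.
\]
We have $\Hom(X_a,X_b)\neq0$ if and only if $b-a\in\{0,1\}$, and $FX_n=X_{n+3u+2}$. Let $m=3u+1$. Choose integers $n_j$ such that $n_{j-1}-n_j$ is $2$ if $m\mid j$ and $1$ otherwise. Then $R_j=X_{n_j}$ is a periodic sequence with $\sH_j=\add R_j$. For $n=n_j$ we have
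\[
 \begin{array}{c|ccc}
 X&X_{n+1}&X_{n+2}&X_{n+3}\\ \hline
 \kappa_jX&X_{n+1}&X_{n+1}&0\\
 \lambda_jX&0&\Sigma R_j&\Sigma R_j.
 \end{array}
\]
By induction on $j>i$, the object $K_{i,j-1}$ is zero or occurs in the top row, and $K_{i,j}$ is zero or $X_{n_j+1}$. This gives (b), and (c) with $g=1$. It also shows that $K_{i,j}=0$ if $j\geq i+2$ and $m\mid j$, which gives (a).
\end{proof}

\begin{proof}[Proof of Theorem Q]
It remains to decide when $\delta=0$. If $Q$ is not Dynkin, then $\tau^{-\ell}kQ$ is a non-projective module for each $\ell\geq1$. So $kQ$ is not twisted fractionally Calabi--Yau, and $\delta\neq0$ by Proposition \ref{pro:zero}.

Type $A_1$ was settled above, so let $Q$ be Dynkin of another type, with Coxeter number $h$. The listed cases have $\delta=0$ by \cite[thms.\ A, D, E]{HJ}. The converse is also known, see \cite{HJ} and \cite{GJ}, and we recall the reason. By the classification of selfinjective algebras of finite representation type \cite{Asashiba}, a stable Auslander--Reiten quiver of tree class $Q$ has the form $\BZ Q/\langle\tau^{-r}\rho\rangle$, where $\rho$ fixes a vertex and one of the following holds:
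\begin{itemize}
\item $h-1\mid r$,
\item $\rho=1$ and the type is $A_n$,
\item $\rho=1$, the type is $D_{3m}$, and $2m-1\mid r$.
\end{itemize}
If $uh$ is odd, then $F$ is not of the form $\tau^{-r}\rho$. Otherwise it has this form with $r=uh/2+1$, and $\rho=1$ precisely if $u$ is even or the type is $D_{2n}$, $E_7$ or $E_8$; see \cite[sec.\ 2]{HJ}. Since $2r\equiv u+2$ modulo $h-1$, only the listed cases are possible.
\end{proof}

\begin{Example}
In type $E_8$, a selfinjective algebra exists only for $u\equiv27$ modulo $29$. For every $u$, the proof of Theorem \ref{thm:Q} gives a $1$-Gorenstein algebra with $8u$ simple modules.
\end{Example}

\section{Weighted projective lines}
\label{sec:W}

Theorem W is the combination of Theorems \ref{thm:W1} and \ref{thm:W0} below. Let $\BX$ be non-domestic and put $\sD=\Db(\coh\BX)$.

\subsection{Gorenstein algebras}
Here the objects $R_j$ will be one summand short of being tilting.

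\begin{Theorem}
\label{thm:W1}
If $u\geq2$ or $t=3$, then $\delta(\sC_u(\BX))\leq1$. If $u=1$ and $t\geq4$, then $\delta(\sC_u(\BX))=\infty$.
\end{Theorem}

\begin{proof}
{\em Reduction to line bundles. }
We show that $\delta\leq1$ if there are line bundles $L_j$, $j\in\BZ$, such that
\begin{equation}
\label{equ:lines}
 L_{j+u}=L_j(\omega),\qquad \Hom(L_{j+1},L_j)=0\ \text{ for all }j,\qquad \Ext^1(L_1,L_0)=0.
\end{equation}
For a line bundle $L$, write $T_L=L\oplus U_L$. The quiver of $\End(U_L)$ has no oriented cycles, so this algebra has finite global dimension. Since $L$ is exceptional and $\RHom(L,U_L)=0$, the category $\thick U_L$ consists of the $X$ with $\RHom(L,X)=0$, and the associated functor $\kappa$ is $\RHom(L,-)\otimes L$.

Let $X$ be a sheaf in $\thick U_L$. Each indecomposable summand of $U_L$ embeds in $L$, so $\Ext^1(L,X)=0$ implies $\Ext^1(U_L,X)=0$. Every object of $\sD$ is a sum of shifted sheaves. Hence the objects of $\thick U_L$ which correspond to $\End(U_L)$-modules are exactly the sheaves in it.

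Put $R_j=\Sigma^{-j}U_{L_j}$. Then $R_{j+u}\cong F^{-1}R_j$, and $\Sigma^j\sH_j=\sW_j\cap\coh\BX$. We have $L_0\in\sW_1$, so $R_0$ and $R_1$ generate $\sD$. Thus the sequence is periodic.

Let $Y\in\add T_{L_{j-1}}$. Its indecomposable summands embed in $L_{j-1}$, so $\Hom(L_j,Y)=0$. With $V=\Ext^1(L_j,Y)$ we get $\kappa_jY=\Sigma^{-1}V\otimes L_j$, and $\lambda_jY$ is the sheaf in the universal extension
\[
 0\to Y\to\lambda_jY\to V\otimes L_j\to0.
\]
By induction on $j>i$, it follows that
\[
 K_{i,j-1}\in\Sigma^{1-j}\add T_{L_{j-1}},\qquad
 \lambda_jK_{i,j-1}\in\Sigma\sH_j,\qquad
 K_{i,j}\in\Sigma^{-j}\add L_j.
\]
This proves (b). The groups in (c) are groups $\Ext^{n+1}$ between sheaves, so they vanish for $n\geq1$. If $j\equiv1$ modulo $u$, then $\kappa_jL_{j-1}=0$, which proves (a). So Theorem \ref{thm:construction} applies with $g=1$.

{\em Choice of the line bundles. }
Write $L_j=\cO(z_j)$ with $z_0=0$ and $z_u=\omega$. By Serre duality, \eqref{equ:lines} asks that $z_j-z_{j+1}\not\geq0$ for $0\leq j<u$, and that $z_1+\omega\not\geq0$.

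If $u=1$ and $t=3$, this follows from the normal forms
\[
 -\omega=-c+\sum x_i,\qquad 2\omega=-c+\sum(p_i-2)x_i.
\]
If $u\geq2$, let $z_1,\dots,z_{u-1}$ alternate between $x_1$ and $x_2$, ending with $z_{u-1}=x_1$. None of $-x_1$, $-x_2$, $\pm(x_1-x_2)$ is $\geq0$. We have $\Ext^1(L_1,L_0)=0$ since both are summands of $T_{\cO(c)}$. The remaining difference is
\[
 x_1-\omega=(2-t)c+2x_1+x_2+\dots+x_t.
\]
The coefficient of $c$ in its normal form is $2-t$ if $p_1\geq3$, and $3-t$ if $p_1=2$. It is negative because $\BX$ is not domestic.

{\em The case $u=1$, $t\geq4$. }
Let $n$ be the number of vertices of the canonical algebra $\Lambda$. There are $n+t-2$ arrows, each spanning the space of paths between its end points. There are $t-2$ minimal relations, all from the source to the sink, and the corresponding Hom space has dimension two. So the minimal bimodule resolution \cite{Happel2} computes $\HH^*(\Lambda)$ by a complex with terms of dimensions $n$, $n+t-2$ and $2(t-2)$. Its Euler characteristic is $t-2$, and $\HH^0(\Lambda)=k$. Hence $\dim\HH^2(\Lambda)\geq t-3>0$, and $\delta=\infty$ by Proposition \ref{pro:infinite}.
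\end{proof}

\subsection{Selfinjective algebras}
The list in Theorem W(i) has the following uniform description.

\begin{Theorem}
\label{thm:W0}
We have $\delta(\sC_u(\BX))=0$ if and only if $\BX$ is tubular and $\gcd(u+2,2p)\geq3$, where $p$ is the order of $\omega$.
\end{Theorem}

\begin{proof}
{\em Necessity. }
Let $\sC_u(\BX)\simeq\stab A$ with $A$ basic, selfinjective and without simple blocks. Proposition \ref{pro:zero} gives $T_{\cO}(\ell\omega)\cong T_{\cO}$ for some $\ell\geq1$. So $\omega$ has finite order $p$, and $\BX$ is tubular.

The integers $n$ for which $\Sigma^n$ permutes the simple $A$-modules form a group. It contains $u+2$ by Proposition \ref{pro:zero}. It contains $up$ because $\Sigma^{up}\cong F^p$ fixes every object of $\sD/F$. So it contains $2p$, and hence $\gcd(u+2,2p)$.

Suppose that it contains $2$. Let $P$ be an indecomposable projective module and $P'\to\rad P$ a projective cover. The kernel is simple. It contains the socle of each indecomposable summand of $P'$, since $\rad P$ has no non-zero injective submodule. So $P'$ is indecomposable, and $\rad P$ has a simple top. As this holds for all $P$, the indecomposable projectives are uniserial, and $A$ is a Nakayama algebra. But $\sC_u(\BX)$ has infinitely many indecomposable objects, a contradiction. Hence $\gcd(u+2,2p)\geq3$.

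For the converse, note that $2p\in\{4,6,8,12\}$. So $\gcd(u+2,2p)\geq3$ means that $4$ or $3$ divides both numbers.

{\em Sufficiency when $4\mid u+2$ and $p$ is even. }
In types $(2,2,2,2)$, $(2,4,4)$ and $(2,3,6)$, there is a tilting object $T\in\sD$ with $\tau^2T\cong T$, by Jasso \cite[thm.\ 1.2]{Jasso}. Apply Proposition \ref{pro:fCY} with $\ell=a=2$.

{\em Sufficiency when $3\mid u+2$ and $3\mid p$. }
Let $H$ be a path algebra of type $D_4$ if $\BX$ has type $(3,3,3)$, and of type $A_5$ with a symmetric orientation if $\BX$ has type $(2,3,6)$. In both cases $\tau^{-2}H\cong DH$.

For tubular type $(p_1,p_2,p_3)$, the category $\sD$ is equivalent to the bounded derived category of $kA_{p_1-1}\otimes kA_{p_2-1}\otimes kA_{p_3-1}$, by \cite{KLM}. Since $kA_2\otimes kA_2$ is derived equivalent to $kD_4$, we have $\sD\simeq\Db(H\otimes kA_2)$ in both cases.

Let $\Pi=\Pi_0\oplus\Pi_1\oplus\Pi_2$ be the preprojective algebra of $H$, graded by $\Pi_i=\tau^{-i}H$. It is selfinjective, with socle in degree two. If $S$ is a simple graded module, then $\Omega^3S$ is the socle of the projective cover of $S$, with its degree raised by one; see \cite{BBK}. Let $\sS$ be the stable category of graded $\Pi$-modules. Its Serre functor is $\nu\Omega$. The hypotheses of Theorem \ref{thm:construction} are invariant under triangle equivalences, so it is enough to verify them in $\sS$ and to show that $\sS\simeq\Db(H\otimes kA_2)$.

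Two observations on graded modules $M$ and $M'$ will be used.
\begin{itemize}
\item[(1)] If $M$ lies in degrees $\geq j$ and $M'$ in degrees $<j$, then $\Hom_{\sS}(M,\Sigma^nM')=0$ for $n\geq0$. Indeed, $\Omega^nM$ lies in degrees $\geq j$.
\item[(2)] If $M$ lies in degrees $\leq1$ and $M'$ in degrees $\geq0$, then $\Hom_{\sS}(M,\Sigma^nM')$ is zero for $n<0$, and is the space of all graded homomorphisms for $n=0$. Indeed, the terms of the minimal projective resolution of $M'$ have socles in degrees $\geq2$, so they receive no non-zero map from $M$.
\end{itemize}

Let $R_j$ be $H$ placed in degree $j$. We have $\Omega R_0=\Pi_{\geq1}$. So (1) and (2) show that $\bigoplus_n\Hom_{\sS}(R_0,\Sigma^nM')$ is $M'$, concentrated at $n=0$, whenever $M'$ lies in degree zero. Hence $R_j$ has no self-extensions, $\End(R_j)=H$, and $\sH_j$ is the category of modules concentrated in degree $j$. In particular, the $R_j$ generate $\sS$.

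Each $\sH_j$ is the extension closure of its simple objects. So $\nu$ and $\Omega^3$ induce equivalences $\sH_j\simeq\sH_{j-2}$ and $\sH_j\simeq\sH_{j+3}$. These preserve basic projective generators, whence
\[
 \nu R_j\cong R_{j-2},\qquad\Omega^3R_j\cong R_{j+3},\qquad F^{-1}R_j=\nu\Omega^{u+2}R_j\cong R_{j+u}.
\]
Thus the sequence is periodic.

For $j\geq1$ we have $\Hom_{\sS}(\Pi/\Pi_{>j},\Sigma^nR_j)=0$ for all $n$. For $n\geq1$ this is (1) applied to $\Pi_{>j}$. For $n\leq0$ it holds because $\Omega^{-n}R_j$ vanishes in degree zero. The triangles
\[
 \Pi/\Pi_{>j}\to\Pi/\Pi_{>j-1}\to\Sigma\Pi_j\to\Sigma(\Pi/\Pi_{>j})
\]
therefore show that $K_{0,j}=\Pi/\Pi_{>j}$ and $\lambda_jK_{0,j-1}=\Sigma\Pi_j$. This gives (a) and (b) for $i=0$, and (1) gives (c) with $g=0$. The other values of $i$ follow by shifting degrees.

Finally, put $K=\Pi/\Pi_2=K_{0,1}$. Using $\Hom_{\sS}(K,\sW_1)=0$ together with (1) and (2), we see that
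\[
 \Hom_{\sS}(K,\Sigma^nK)\cong\Hom_{\sS}(K,\Sigma^nR_0)
\]
is $H$ for $n=0$ and zero otherwise. Since $\nu\Omega R_0\cong\Sigma^2R_1$ lies in $\sW_1$, Serre duality gives $\Hom_{\sS}(R_0,\Sigma^nK)=0$ for all $n$. The category $\thick(K\oplus R_0)$ contains $\Pi_0$, $\Pi_1$ and $\Pi_2=\Omega K$, which generate $\sW_0$, $\sW_1$ and $\sW_2$. As $\sW_{j+3}=\sW_j$, it is all of $\sS$. So $K\oplus R_0$ is a tilting object with endomorphism algebra $\left(\begin{smallmatrix}H&0\\H&H\end{smallmatrix}\right)=H\otimes kA_2$, and $\sS\simeq\Db(H\otimes kA_2)$.
\end{proof}

\begin{Example}
In type $(2,3,6)$, the $u$-cluster category is a stable module category exactly for $u\equiv1,2,4,6,7,10$ modulo $12$. The identity $\BS^6\cong\Sigma^6$ alone accounts only for the last of these classes.
\end{Example}

\section{Algebras of finite global dimension}
\label{sec:G}

Our last task is Theorem G. Let $B$ be a dg algebra with finite dimensional total cohomology. Write $\Df(B)$ for the derived category of dg modules with finite dimensional total cohomology, and put $\Dsg(B)=\Df(B)/\per B$. Call $B$ {\em Gorenstein} if $\thick B=\thick DB$. For an ordinary algebra this is the usual notion.

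Neither $\Dsg(B)$ nor the Gorenstein property changes if $B$ is replaced by the dg endomorphism algebra of another generator of $\per B$. For the latter, note that $\thick DB$ is generated by the objects representing the functors $D\Hom(Z,-)$ with $Z$ perfect.

\begin{Theorem}
\label{thm:dg}
Let $B$ be a Gorenstein dg algebra whose cohomology is finite dimensional and lies in degrees $-n,\dots,0$. Then $\Dsg(B)\simeq\sCM A$ for a finite dimensional Gorenstein algebra $A$.
\end{Theorem}

\begin{proof}
For $n=0$, take $A=H^0B$. For $n\geq1$, we shall lower $n$ by one.

{\em Adjoining an exceptional object. }
Let $B^+$ be the triangular dg algebra with $B^+=U\oplus V$ as a module, where
\[
 \RHom(U,U)=B,\quad\RHom(V,V)=k,\quad\RHom(U,V)=\xi B,\quad\RHom(V,U)=0,
\]
and $\xi B$ is free on a generator of degree zero. A dg $B^+$-module is a pair $(Y,Z)$ of a dg $B$-module and a complex, with a chain map $Z\to Y$. In particular, $U=(B,0)$ and $V=(B,k)$.

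The right orthogonal of the exceptional object $V$ consists of the pairs $(Y,0)$. Hence $\Df(B^+)/\thick V\simeq\Df(B)$, with $U$ corresponding to $B$, and so $\Dsg(B^+)\simeq\Dsg(B)$.

The module $DB^+$ is the sum of $I=(0,k)$ and $(DB,DB)$. The first is the cone of $\xi:U\to V$. The second is an extension of $(0,DB)\in\thick I$ by $(DB,0)$. Since $B$ is Gorenstein,
\[
 \thick DB^+=\thick\{I,(DB,0)\}=\thick\{I,U\}=\per B^+.
\]
So $B^+$ is Gorenstein.

{\em Changing the generator. }
Choose a basis $b_1=1,b_2,\dots,b_r$ of $H^0B$, and form the triangle
\[
 X\to U\xrightarrow{(\xi b_j)}V^r\to\Sigma X.
\]
Then $X\oplus\Sigma^{-1}V$ generates $\per B^+$. We show that its dg endomorphism algebra has cohomology in degrees $-n+1,\dots,0$. The theorem then follows by induction.

The complexes $\RHom(\Sigma^{-1}V,\Sigma^{-1}V)=k$ and $\RHom(\Sigma^{-1}V,X)=k^r$ lie in degree zero.

The complex $\RHom(X,V)$ is the cone of a map $k^r\to\xi B$ which is bijective on $H^0$. So its cohomology is $H^iB$ in degrees $i<0$, and zero in the other degrees. Hence $\RHom(X,\Sigma^{-1}V)$ lies in the required range.

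Lastly, $\RHom(X,U)\cong B$, so $\RHom(X,X)$ is the fibre of a map $B\to\RHom(X,V)^r$. On $H^i$ with $i<0$ this map is $b\mapsto(b_jb)_j$, which is injective because $b_1=1$. So on cohomology its kernel lies in degree zero and its cokernel in degrees $-n,\dots,-1$. Hence $\RHom(X,X)$ also lies in the required range.
\end{proof}

\begin{proof}[Proof of Theorem G]
Part (ii) is Proposition \ref{pro:infinite}, and part (iii) combines Propositions \ref{pro:zero} and \ref{pro:fCY}.

For part (i), let $u\geq d$. The cohomology of $\Theta$ lies in degrees $0,\dots,d$. So the dg trivial extension $B=\Lambda\oplus\Sigma^u\Theta$ has cohomology in degrees $-u,\dots,0$. Moreover, $F$ maps $\sD^{\leq0}$ into $\sD^{\leq-1}$, whence $\Hom(X,F^nY)=0$ for $|n|\gg0$, for any $X,Y\in\sD$. Under this finiteness condition, \cite[sec.\ 7]{Keller} identifies the triangulated hull of $\sD/F$ with the subcategory of $\Dsg(B)$ generated by the $\Lambda$-modules. This is all of $\Dsg(B)$, since $\Df(B)$ is generated by the simple $H^0B$-modules, and these are $\Lambda$-modules. So $\sC_u(\Lambda)$ is the idempotent completion of $\Dsg(B)$.

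As $\Theta$ is invertible, there are isomorphisms of right dg $B$-modules
\[
 B\cong\RHom_\Lambda(B,\Sigma^u\Theta),\qquad DB\cong\RHom_\Lambda(B,D\Lambda),
\]
the first being adjoint to the projection $B\to\Sigma^u\Theta$. Both $\Theta$ and $D\Lambda$ generate $\sD$, so $\thick B=\thick DB$. Theorem \ref{thm:dg} now gives $\Dsg(B)\simeq\sCM A$ for a finite dimensional Gorenstein algebra $A$. This category is idempotent complete, so it is equivalent to $\sC_u(\Lambda)$.
\end{proof}

\begin{Remark}
Theorem G is less precise than Theorems Q and W. For an algebra which is not derived equivalent to a hereditary category, we have not determined the exact value of $\delta$ in general, nor the full set of $u$ with $\delta=0$. In the boundary case $u=d-1$, the proof of Proposition \ref{pro:infinite} shows that $\delta<\infty$ forces $J=T_\Lambda N$ to be finite dimensional with $\rad J\subseteq[J,J]$. We do not know whether the converse holds.
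\end{Remark}

\end{document}
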